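# Equivariant volumes of arbitrary line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Vedova and Paoletti computed the growth of a fixed isotypic component of $H^0(X,L^k)$ for a reductive group and an ample line bundle with stable points. We prove a formula valid for every linearized line bundle and every action of a connected linear algebraic group. Its error term is optimal and uniform over the equivariant Picard group. For reductive groups with reductive general stabilizer, we also prove an estimate uniform in the highest weight, and a Fujita approximation valid for all weights at once.

## 1. Introduction

Let a connected complex linear algebraic group $G$ act on a smooth projective variety $X$ of dimension $n$. (A normal variety can be replaced by an equivariant resolution.) Let $d$ be the codimension of a general orbit. All bundles on $X$ are $G$-linearized, and representations are regarded as bundles. For a vector bundle $E$ and a line bundle $L$, put
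$$h(E)=\dim H^0(X,E)^G,\qquad \operatorname{vol}^G(L)=\limsup_{k\to\infty}\frac{h(L^k)}{k^d/d!}.$$
If $G$ is reductive and $V_\mu$ is irreducible of highest weight $\mu$, put
$$m_\mu(L)=h(L\otimes V_\mu^*),\qquad \operatorname{vol}_\mu(L)=\dim V_\mu\cdot\limsup_{k\to\infty}\frac{m_\mu(L^k)}{k^d/d!}.$$
Thus $\operatorname{vol}_0=\operatorname{vol}^G$. When the general stabilizer is finite, $d=n-\dim G$ and these are the equivariant volumes of [DP].

### Previous results

The main theorem of Della Vedova and Paoletti [DP] assumes that $G$ is reductive, $L$ is ample, $X^{ss}(L)=X^s(L)\ne\emptyset$, and the general stabilizer is central. It states that $\operatorname{vol}_\mu(L)$ is either $0$ or $(\dim V_\mu)^2$ times the degree of the GIT quotient, according to a condition on characters. They extend this to ample bundles with stable points, and indicate extensions to noncentral stabilizers and to certain nef and big bundles.

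Assuming that some ample bundle has stable points and an unstable locus of codimension at least two, they prove that $\operatorname{vol}_\mu$ is a numerical invariant. If that bundle also has no strictly semistable points, they prove a Lipschitz estimate and, for $G=\mathbb C^*$, a Fujita approximation for finitely many prescribed weights.

The other main results are as follows.

* For reductive $G$ and ample $L$, multiplicities are Riemann–Roch numbers of possibly singular quotients [MS]. For covariants in finitely generated algebras, see Brion–Dixmier [BD]. Paradan [Par] computes $h(L^k\otimes E)$ for $k\gg0$ when $L$ is ample and $h(L^k)$ is bounded.
* Paoletti [Pao] treats big bundles for finite groups.
* For reductive $G$ and arbitrary $L$, Kaveh and Khovanskii [KK], extending work of Okounkov, prove weak convergence of the rescaled multiplicity measures and a weak Fujita approximation of the limit. Their semigroup theorem also gives the leading term of $m_{k\mu}(L^k)$ along a single ray, without a rate. It does not apply directly to a fixed $\mu\neq0$, since those isotypic components do not form an algebra.

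### New results

Fix a maximal torus $T\subset G$. Call $L\in\operatorname{Pic}^G(X)$ *numerically trivial* if it has degree zero on every curve and $T$ acts trivially on its fibres over $X^T$. The quotient of $\operatorname{Pic}^G(X)$ by these bundles is a lattice. Let $N^1_G(X)$ be its real span, with a fixed norm.

Let $F_x$ be the normalization of $\overline{Gx}$. For very general $x\in X$, put
$$\rho(E)=\dim H^0(F_x,E)^G,\qquad r(E)=\dim E_x^{G_x}.$$
These numbers are well defined by Lemma 3.1, and $\rho(E)\le r(E)\le\operatorname{rk}E$.

**Theorem A.** *There are a smooth projective variety $Y$ with function field $\mathbb C(X)^G$, a rational polyhedral cone $\Sigma\subset N^1_G(X)$, and a continuous map $\delta:N^1_G(X)\to N^1(Y)_{\mathbb R}$, linear on each chamber of a finite rational hyperplane arrangement, such that the following hold with $v=\operatorname{vol}_Y\circ\,\delta$.*

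1. *For every vector bundle $E$ there is a constant $C_E$ such that, for all $L\in\operatorname{Pic}^G(X)$,*
$$\Big|h(L\otimes E)-\rho(L\otimes E)\frac{v(L)}{d!}\Big|\le C_E(1+\|L\|)^{d-1}.$$
2. *The integer $\rho(L\otimes E)$ depends only on $E$ and the class $[L]$. The sequence $\rho(L^k\otimes E)$ is eventually periodic. It is eventually zero if $[L]\notin\Sigma$. It is eventually equal to $r(L^k\otimes E)$ if $[L]$ lies in the relative interior $\Sigma^\circ$.*
3. *We have $\operatorname{vol}^G(L)=v(L)$ if $[L]\in\Sigma$, and $\operatorname{vol}^G(L)=0$ otherwise.*

*In particular, for every $L$ and $E$,*
$$h(L^k\otimes E)=\rho(L^k\otimes E)\operatorname{vol}^G(L)\frac{k^d}{d!}+O(k^{d-1}).\tag{1.1}$$

No positivity, stability, reductivity or finite generation is assumed. We use (3) to extend $\operatorname{vol}^G$ to real classes.

**Corollary B.**

1. *If $d\geq1$, then for $\xi,\xi'\in\Sigma$,*
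$$|\operatorname{vol}^G(\xi)-\operatorname{vol}^G(\xi')|\le C\max(\|\xi\|,\|\xi'\|)^{d-1}\|\xi-\xi'\|.$$
*On the part of $\Sigma^\circ$ where it is positive, $\operatorname{vol}^G$ is $C^1$ away from finitely many rational hyperplanes.*
2. *If $G$ is reductive, then for all $L$ and $\mu$,*
$$\operatorname{vol}_\mu(L)=\dim V_\mu\cdot\rho_\mu(L)\cdot\operatorname{vol}_0(L),\qquad \rho_\mu(L):=\limsup_k\rho(L^k\otimes V_\mu^*).$$
*Hence $\operatorname{vol}_\mu(L)$ is a numerical invariant and is at most $(\dim V_\mu)^2\operatorname{vol}_0(L)<\infty$.*
3. *Let $G$ be reductive with Borel subgroup $B\supset T$, and let $c$ be the codimension of a general $B$-orbit. Let $L_\mu$ be $L$ with its $B$-linearization twisted by $-\mu$. Put $\epsilon(L,\mu)=1$ if $L$ has a nonzero rational $B$-eigensection of weight $\mu$, and $\epsilon(L,\mu)=0$ otherwise. Then, uniformly in $L$ and $\mu$,*
$$m_\mu(L)=\epsilon(L,\mu)\frac{\operatorname{vol}^B(L_\mu)}{c!}+O\big((1+\|L\|)^{c-1}\big).$$

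Part (3) is a pointwise counterpart, with a rate, of the weak convergence in [KK]. It holds up to and including the boundary of the moment body.

Part (2) contains the main theorem of [DP]. Indeed, stability of a point is an open condition on the ample class [DH], so an ample $L$ with a stable point lies in $\Sigma^\circ$. The number $\operatorname{vol}_0(L)$ is then the degree of the GIT quotient. If $G_x$ is central, $r(L^k\otimes V_\mu^*)$ is $0$ or $\dim V_\mu$.

The next two theorems assume:

**(R)** *$G$ and the stabilizer of a general point of $X$ are reductive.*

This covers all finite general stabilizers.

**Theorem C.** *Assume (R). Let $\mathcal C$ be a closed cone with $\mathcal C\setminus\{0\}\subset\Sigma^\circ$. There is a constant $C$ such that, for all $L$ with $[L]\in\mathcal C$ and all dominant $\mu$,*
$$\Big|m_\mu(L)-r\,\frac{\operatorname{vol}_0(L)}{d!}\Big|\le C\,r\,(1+|\mu|)(1+\|L\|)^{d-1},\qquad r=r(L\otimes V_\mu^*).$$

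So if $[L]\in\Sigma^\circ$ and $\operatorname{vol}_0(L)>0$, the leading asymptotics of $m_\mu(L^k)$ for fixed $\mu$ remain valid throughout the range $|\mu|=o(k)$.

An invariant divisor $N$ always gives $\mathcal O(N)$ the linearization for which its canonical rational section is invariant.

**Theorem D.** *Assume (R). Let $[L]\in\Sigma^\circ$, $\operatorname{vol}_0(L)>0$ and $0<\varepsilon<1$. There are a smooth projective $G$-variety $\widetilde X$, an equivariant birational morphism $\beta:\widetilde X\to X$, an integer $p>0$, and a decomposition $\beta^*L^p=A\otimes\mathcal O(N)$, with $A$ ample and $N$ effective and invariant, such that*
$$\operatorname{vol}(A)\ge(1-\varepsilon)p^n\operatorname{vol}(L),\qquad \operatorname{vol}_\mu(A)\ge(1-\varepsilon)p^d\operatorname{vol}_\mu(L)\quad\text{for every }\mu.$$
*One can take $p\equiv1$ modulo any prescribed positive integer.*

### Sharpness

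(a) Let $\mathbb C^*$ act on $\mathbb P^{d+1}$, $d\geq 1$, with coordinates of weights $-1,1,\dots,1$. For $|\mu|\le k$ and $\mu\equiv k\pmod 2$,
$$m_\mu(\mathcal O(k))=\binom{(k+\mu)/2+d}{d}.$$
So the error terms in Theorems A and C, and the range $|\mu|=o(k)$, are optimal.

(b) Let $SL_2$ act on $(\mathbb P^1)^3\times\mathbb P^d$, trivially on the last factor, and take $L=\mathcal O(1,1,2,1)$. The general stabilizer is central. The Clebsch–Gordan rule gives $m_{2j}(L^k)=(j+1)\binom{k+d}{d}$ for $k\ge j$. Thus $\operatorname{vol}_0(L)=1$ and $\operatorname{vol}_{2j}(L)=(2j+1)(j+1)$. So $\rho$ cannot be replaced by $r$ on the boundary of $\Sigma$, even for ample $L$. Also $\operatorname{vol}_0(\mathcal O(k,k,2k+1,k))=0$, so $\operatorname{vol}_0$ can jump at that boundary.

(c) Let $\mathbb C^*$ act diagonally on $\mathbb P^1\times\mathbb P^1$, with coordinates of weights $0,1$ on each factor. The twist of $\mathcal O(1,1)$ by $-\lambda$ has $\operatorname{vol}_0=\min(\lambda,2-\lambda)$ for $0\le\lambda\le2$. So the hyperplanes in Corollary B(1) are needed.

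## 2. Sections and volume without a group

Let $Y$ be smooth and projective of dimension $d$. If $d=0$, we set $\operatorname{vol}_Y\equiv1$, and the differences estimated in this section vanish. For $d\ge1$, [L, Theorem 2.2.44] gives
$$|\operatorname{vol}(\xi)-\operatorname{vol}(\xi')|\le C\max(\|\xi\|,\|\xi'\|)^{d-1}\|\xi-\xi'\|.\tag{2.1}$$

**Proposition 2.1.** *There is a constant $C$ such that every divisor $D$ on $Y$ satisfies*
$$|h^0(Y,D)-\operatorname{vol}(D)/d!|\le C(1+\|D\|)^{d-1}.$$

I do not claim this as new. Upper bounds of this kind are due to Chen and to Yuan–Zhang; see [C]. The lower bound rests on a lattice point statement that He, Testorf and Wang [HTW] proved, in a slightly different form, by analytic methods. Here is a short algebraic proof of the uniform version we need.

*Proof.* Choose a flag $Y=Y_0\supset\dots\supset Y_d$ of smooth irreducible subvarieties, with valuation $\nu$. For big $D$, the Okounkov body $\Delta(D)$ is the closed convex hull of the vectors $\nu(\Gamma)$, for effective $\Gamma\sim_{\mathbb Q}D$. It has measure $\operatorname{vol}(D)/d!$. For any $D$, the valuation takes exactly $h^0(D)$ values on nonzero sections [LM]. The set of vectors $\nu(\Gamma)$ is closed under rational convex combinations, so it contains every rational interior point of $\Delta(D)$.

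Choose a divisor $A_1$ such that $A_1|_{Y_{i-1}}-K_{Y_{i-1}}-Y_i$ is ample on $Y_{i-1}$ for each $i$. Choose an ample divisor $A_2$ such that $\Delta(A_2)$ contains a cube $b+[0,1]^d$.

*Upper bound.* If $h^0(D)>0$, then $\Delta(D+A_2)$ contains the $h^0(D)$ cubes $\nu(s)+b+[0,1]^d$. Their interiors are disjoint, so $d!\,h^0(D)\le\operatorname{vol}(D+A_2)$.

*Lower bound.* We claim that if $\Gamma\sim_{\mathbb Q}D$ is effective and $\nu(\Gamma)=a\in\mathbb Z^d$, then $\mathcal O(D+A_1)\otimes\mathcal J(\Gamma)$ has a section of valuation $a$. Here $\mathcal J$ is the multiplier ideal.

Use induction on $d$, the case of a point being trivial. Put $\Gamma'=\Gamma-a_1Y_1$ and $D'=D-a_1Y_1$. By induction, $\mathcal O_{Y_1}(D'+A_1)\otimes\mathcal J(\Gamma'|_{Y_1})$ has a section $s_1$ of valuation $(a_2,\dots,a_d)$. By [L, Theorem 9.5.1 and its proof], there is an ideal $\mathcal I\subset\mathcal J(\Gamma')$ for which restriction gives an exact sequence
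$$0\to\mathcal J(\Gamma')(-Y_1)\to\mathcal I\to\mathcal J(Y_1,\Gamma'|_{Y_1})\to0.$$
Since $A_1-K_Y-Y_1$ is ample, Nadel vanishing gives
$$H^1\big(Y,\mathcal O(D'+A_1-Y_1)\otimes\mathcal J(\Gamma')\big)=0.$$
So $s_1$ lifts to a section of $\mathcal O(D'+A_1)\otimes\mathcal J(\Gamma')$. Multiply the lift by the $a_1$-th power of the equation of $Y_1$. As $\mathcal J(\Gamma)=\mathcal J(\Gamma')(-a_1Y_1)$, this proves the claim.

Now let $D$ be big. The map $z\mapsto\lceil z+b\rceil$ sends the interior of $\Delta(D)$ to interior lattice points of $\Delta(D+A_2)$, and its fibres have measure at most $1$. The claim therefore gives $d!\,h^0(D+A_1+A_2)\ge\operatorname{vol}(D)$. This inequality is trivial if $D$ is not big. Hence, for every $D$,
$$\operatorname{vol}(D-A_1-A_2)\le d!\,h^0(D)\le\operatorname{vol}(D+A_2),$$
and (2.1) finishes the proof. ∎

## 3. The rational quotient

### 3.1. A model

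Put $K=\mathbb C(X)^G$. By Rosenlicht's theorem, there are a dense invariant open set $U\subset X$ and a surjective morphism $U\to Y_U$ whose fibres are the orbits, with $\mathbb C(Y_U)=K$. A proper closed invariant subset of $U$ cannot dominate $Y_U$. We shrink $Y_U$ and $U$ freely.

The orbit closures define a rational map from $Y_U$ to the Hilbert scheme of $X$. Choose a smooth projective model $Y\supset Y_U$ on which it is a morphism. The induced family in $X\times Y$ is flat over $Y$ with integral generic fibre, so it is the closure of the graph of $U\to Y$. Let $X'$ be its normalization. We obtain equivariant morphisms
$$X\xleftarrow{\ \sigma\ }X'\xrightarrow{\ \pi\ }Y,$$
where $G$ acts trivially on $Y$, $\sigma$ is an isomorphism over $U$, and $\pi$ is equidimensional.

A general fibre of $\pi$ is normal and maps finitely and birationally onto an orbit closure, so it is $F_x$. We pull bundles back to $X'$ without changing notation. This does not change their global sections.

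A prime divisor on $X'$ is *horizontal* if it dominates $Y$. Otherwise it is *vertical*, and maps onto a prime divisor of $Y$. Invariant horizontal prime divisors lie in $X'\setminus U$, so there are finitely many of them. Denote them by $H_i$.

Call a prime divisor $Z\subset Y$ *special* if $\pi^*Z$ is not a prime divisor. There are finitely many special divisors, because $\pi$ is equidimensional and is flat with integral fibres over a dense open set.

### 3.2. Invariant rational sections

Let $M(E)$ be the $K$-vector space of invariant rational sections of $E$. Let $M_0(E)$ be the subspace of sections with no pole along any $H_i$. Since $G$ is connected, every polar component of an invariant section is invariant. So $M_0(E)$ consists of the invariant sections that are regular on the generic fibre of $\pi$. Define the subgroup
$$\Lambda=\{L\in\operatorname{Pic}^G(X):M(L)\ne0\}.$$

**Lemma 3.1.**

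1. *Elements of $M(E)$ that are independent over $K$ are independent over $\mathbb C(X)$.*
2. *The set of $L$ with $M(L\otimes E)\neq0$ is a finite union of cosets of $\Lambda$.*
3. *We have $\dim_KM_0(E)=\rho(E)$ and $\dim_KM(E)=r(E)$.*

*Proof.* The rational sections of $E$ form a $\mathbb C(X)$-vector space $E_\eta$ with a semilinear $G$-action. It has finite length as a module over the skew group ring. The module $\mathbb C(X)$ is simple with endomorphism field $K$, so the evaluation map $M(E)\otimes_K\mathbb C(X)\to E_\eta$ is injective. This is (1).

A nonzero element of $M(L\otimes E)$ embeds the simple module $(L^{-1})_\eta$ in $E_\eta$. Two line bundles give isomorphic modules exactly when they are congruent modulo $\Lambda$. The Jordan–Hölder theorem gives (2).

The space $M_0(E)$ is the generic stalk of the kernel of the $\mathcal O_Y$-linear map $\pi_*E\to\pi_*E\otimes\mathfrak g^*$ given by the Lie algebra action. Over a dense open subset of $Y$, both $\pi_*E$ and this kernel commute with base change. This proves the first equality in (3).

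Both sides of the second equality are birational invariants. So we may assume that $X\setminus U$ is the support of an effective invariant divisor $N$. Then
$$M(E)=\bigcup_jM_0(E(jN)),\qquad E_x^{G_x}=H^0(Gx,E)^G=\bigcup_jH^0(F_x,E(jN))^G.$$
For very general $x$, the first equality applies to all the $E(jN)$ at once. ∎

**Lemma 3.2.** *Let $P\in\operatorname{Pic}^G(X)$ be numerically trivial. Then $\rho(P\otimes E)=\rho(E)$ for all $E$, and in particular $P\in\Lambda$. Moreover, on $X'$ some positive power of $P$ is equivariantly isomorphic to $\pi^*P_Y$, with $P_Y$ numerically trivial.*

*Proof.* The variety $G$ is rational, so an equivariant resolution $\widetilde F$ of $F_x$ is unirational. It is therefore simply connected [S], and $P|_{\widetilde F}$ is trivial as a line bundle. Its linearization is given by a character of $G$. Evaluation at a $T$-fixed point shows that this character is trivial on $T$, hence on $G$. Since $F_x$ is normal, the first assertion follows.

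Some power $P^m$ is the pullback of a numerically trivial bundle on $\operatorname{Alb}(X)$. The Albanese map contracts the orbits, so it factors through a rational map $Y\dashrightarrow\operatorname{Alb}(X)$. This map is a morphism because $Y$ is smooth. Thus $P^m\cong\pi^*P_Y$ with $P_Y$ numerically trivial. The two linearizations differ by a character, which is trivial by the same fixed point argument. ∎

Let $W\subset N^1_G(X)$ be the span of the classes of $\Lambda$. By Lemma 3.2, $\Lambda$ has finite index in $\{L:[L]\in W\}$.

### 3.3. The cone $\Sigma$ and the map $\delta$

The divisor $D(s)$ below is modelled on the description of torus actions by divisors on a quotient, due to Demazure and Altmann–Hausen [AH], and on Timashev's work in complexity one [T].

Let $L\in\Lambda$ and $0\ne s\in M(L)$. The section $s$ is unique up to $K^*$. Put $\ell_i(L)=\operatorname{ord}_{H_i}(s)$. For a vertical prime divisor $Q$ over $Z$, with multiplicity $m_Q$ in $\pi^*Z$, put $a_Q(s)=\operatorname{ord}_Q(s)/m_Q$. Define
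$$D(s)=\sum_Z\Big(\min_{Q\to Z}a_Q(s)\Big)Z.$$
For $f\in K^*$ we have $a_Q(fs)=a_Q(s)+\operatorname{ord}_Z(f)$. So for any integral divisor $R$ on $Y$,
$$\operatorname{div}(fs)+\pi^*R\ge0\ \text{ along all vertical primes}\iff f\in H^0(Y,\lfloor D(s)\rfloor+R).\tag{3.1}$$

Choose one prime divisor $Q_Z$ over each $Z$, and put
$$\delta_0(L)=\Big[\sum_Za_{Q_Z}(s)Z\Big]\in N^1(Y)_{\mathbb Q},\qquad b_Q(L)=a_Q(s)-a_{Q_Z}(s).$$
The maps $\ell_i$, $\delta_0$ and $b_Q$ are independent of $s$ and additive in $L$. They vanish on numerically trivial bundles, by Lemma 3.2. Hence they define rational linear maps on $W$. Extend $\delta_0$ and the $b_Q$ to rational linear maps on $N^1_G(X)$ in any way, and set
$$\Sigma=\{\xi\in W:\ell_i(\xi)\ge0\text{ for all }i\},\qquad \delta(\xi)=\delta_0(\xi)+\sum_{Z\text{ special}}\Big(\min_{Q\to Z}b_Q(\xi)\Big)[Z].$$

The map $\delta$ is piecewise linear as required, and Lipschitz. So $v=\operatorname{vol}_Y\circ\,\delta$ is homogeneous of degree $d$ and satisfies an estimate of the form (2.1).

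For $L\in\Lambda$ we have $\delta(L)=[D(s)]$. The fractional part of $D(s)$ is supported on the special divisors, so
$$\big\|[\lfloor D(s)\rfloor]-\delta(L)\big\|\le C\quad\text{for all }L\in\Lambda.\tag{3.2}$$
By construction,
$$\rho(L)=1\ \text{ if }L\in\Lambda\text{ and }[L]\in\Sigma,\qquad\rho(L)=0\ \text{ otherwise}.\tag{3.3}$$

Classes of effective invariant divisors on $X$ lie in $\Sigma$. The divisor of $s$ on $X$ is a difference of two such divisors. Hence $\Sigma$ spans $W$, and $\Sigma^\circ$ is its interior in $W$.

## 4. Proofs of Theorem A and Corollary B

**Theorem A(1).** If $M(L\otimes E)=0$, both terms vanish. Otherwise Lemma 3.1(2) gives $L=L'\otimes L_0$, with $L'\in\Lambda$ and $L_0$ in a finite set depending on $E$. We have $v(L)-v(L')=O((1+\|L\|)^{d-1})$. Replacing $E$ by $L_0\otimes E$, we may therefore assume $L\in\Lambda$.

Choose $0\ne s\in M(L)$. Then $M_0(L\otimes E)=s\cdot M'$, where
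$$M'=\{u\in M(E):\operatorname{ord}_{H_i}(u)\ge-\ell_i(L)\text{ for all }i\}.\tag{4.1}$$
The valuation $\operatorname{ord}_{H_i}$ is trivial on $K^*$. So the sets $\{u:\operatorname{ord}_{H_i}(u)\ge j\}$ form a chain of $K$-subspaces of the finite-dimensional space $M(E)$. It follows that $\operatorname{ord}_{H_i}$ takes finitely many values on $M(E)\setminus\{0\}$, and that only finitely many subspaces $M'$ occur as $L$ varies. It suffices to treat each of them separately.

Fix a basis $u_1,\dots,u_\rho$ of $M'$, where $\rho=\rho(L\otimes E)$. By Lemma 3.1(1), there are rational sections $w_1,\dots,w_\rho$ of $E^\vee$, not necessarily invariant, such that $(\langle w_i,u_j\rangle)$ is the identity matrix. Choose an effective divisor $R$ on $Y$ such that $\pi^*R$ bounds the vertical poles of all the $u_j$ and $w_j$. These choices depend only on $M'$.

The invariant global sections of $L\otimes E$ are exactly the expressions $s\sum f_ju_j$, with $f_j\in K$, that have no vertical poles. By (3.1), there are no such poles if every $f_j$ lies in $H^0(Y,\lfloor D(s)\rfloor-R)$. Conversely, if there are no such poles, pairing with $w_j$ shows that $f_j\in H^0(Y,\lfloor D(s)\rfloor+R)$. Hence
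$$\rho\,h^0(Y,\lfloor D(s)\rfloor-R)\le h(L\otimes E)\le\rho\,h^0(Y,\lfloor D(s)\rfloor+R).$$
Proposition 2.1, (2.1) and (3.2) now give the assertion. If $d=0$, we get $h(L\otimes E)=\rho$ exactly.

**Theorem A(2).** Numerical invariance is Lemma 3.2. If $[L]\notin W$, the powers of $L$ lie in distinct cosets of $\Lambda$. Then $M(L^k\otimes E)=0$ for $k\gg0$, by Lemma 3.1(2).

Suppose $[L]\in W$, and choose $e>0$ with $L^e\in\Lambda$. Fix $j$ with $0\le j<e$, and let $k=j+em$. By (4.1), $\rho(L^k\otimes E)$ is the dimension of
$$\{u\in M(L^j\otimes E):\operatorname{ord}_{H_i}(u)\ge-m\,\ell_i(L^e)\text{ for all }i\}.\tag{4.2}$$
Each $\operatorname{ord}_{H_i}$ takes finitely many values on nonzero elements. So this space is independent of $m$ for $m\gg0$, and is then zero if some $\ell_i(L^e)<0$.

Suppose $[L]\in\Sigma^\circ$. Choose an effective invariant divisor $N$ on $X$ that bounds the poles of a basis of $M(L^j\otimes E)$. Then $\operatorname{ord}_{H_i}(u)\ge-\ell_i(\mathcal O(N))$ for every $u\in M(L^j\otimes E)$. For $m\gg0$ we have $me[L]-[N]\in\Sigma$, so (4.2) is all of $M(L^j\otimes E)$. Its dimension is $r(L^j\otimes E)=r(L^k\otimes E)$.

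**Theorem A(3).** Apply (1) to the powers of $L$, with $E=\mathcal O_X$, and use (3.3). Formula (1.1) follows from (1)–(3). ∎

**Lemma 4.1.** *There is a constant $C$ such that, for every $L$, every weight $\mu$ of $T$ in $H^0(X,L)$ satisfies $|\mu|\le C\|L\|$.*

*Proof.* Fix $x_0\in X^T$ and a projective embedding of $X$. If an eigensection of weight $\mu$ vanishes to order exactly $m$ at $x_0$, then $\mu$ is a weight of $L_{x_0}\otimes\operatorname{Sym}^mT^*_{x_0}X$. The multiplicity $m$ is at most the degree of the zero divisor. This degree and the weight of $L_{x_0}$ are both linear in $[L]$. ∎

**Corollary B.** Part (1) follows from Theorem A(3), from (2.1), and from the fact that $\operatorname{vol}_Y$ is $C^1$ on the big cone [BFJ]. Part (2) follows from (1.1) with $E=V_\mu^*$, together with Theorem A(2) and (3).

For (3), note that $m_\mu(L)=\dim H^0(X,L_\mu)^B$. Apply Theorem A and (3.3) to the group $B$, with $E=\mathcal O_X$. This gives the formula with error $O((1+\|L\|+|\mu|)^{c-1})$, and with no error if $c=0$. By Lemma 4.1, both $m_\mu(L)$ and $\operatorname{vol}^B(L_\mu)$ vanish unless $|\mu|\le C\|L\|$. ∎

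## 5. Proof of Theorem C

We first show that covariants can be generated with poles that grow only linearly in the number of tensor factors.

**Lemma 5.1.** *Assume (R), and let $\mathcal S$ be a finite set of vector bundles. There is an effective invariant divisor $N$ on $X$ with the following property. If $E$ is an equivariant direct summand of a tensor product of $t\ge1$ members of $\mathcal S$, then $M(E)$ has a $K$-basis contained in $H^0(X,E(tN))^G$.*

*Proof.* There are countably many tensor products $\mathcal T$ of members of $\mathcal S$. Fix a basis of each $M(\mathcal T)$. By Lemma 3.1, we can choose $x$, with $G_x$ reductive, such that each of these bases is regular at $x$ and evaluates to a basis of $\mathcal T_x^{G_x}$.

Put $S=\bigoplus_{E'\in\mathcal S}E'_x$. The algebra $\operatorname{Sym}(S^{\oplus\dim S})^{G_x}$ is finitely generated, say in degrees at most $q$. By Weyl's polarization theorem [KP, §7], $\operatorname{Sym}(S^{\oplus t})^{G_x}$ is generated in degrees at most $q$ for every $t$.

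Let $\mathcal T=E_1\otimes\dots\otimes E_t$. Take the part of multidegree $(1,\dots,1)$, and project from $S^{\otimes t}$ to $\mathcal T_x$. We find that $\mathcal T_x^{G_x}$ is spanned by tensors
$$\bigotimes_Iz_I,\qquad z_I\in\Big(\bigotimes_{i\in I}E_{i,x}\Big)^{G_x},$$
where $I$ runs over the blocks of a partition of $\{1,\dots,t\}$ into sets of size at most $q$.

Let $N$ be the sum of the polar divisors of the chosen basis elements, for the finitely many products with at most $q$ factors. It is invariant and does not contain $x$. Each $z_I$ is the value of an invariant section with poles bounded by $N$, and there are at most $t$ blocks. So the evaluation map
$$H^0(X,\mathcal T(tN))^G\to\mathcal T_x^{G_x}$$
is surjective. Sections whose values form a basis are independent over $\mathbb C(X)$, and there are $\dim_KM(\mathcal T)$ of them. They therefore form a basis of $M(\mathcal T)$. Their projections to $E$ span $M(E)$. ∎

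*Proof of Theorem C.* Subdivide the dominant cone into finitely many pointed rational cones, and choose finitely many generators for the monoid of weights in each. Every dominant $\mu$ is then a sum of $O(|\mu|)$ of these generators $\omega$.

Choose a finite set $\mathcal S$ that is closed under duals and contains the $V_\omega$ and representatives of the finite group $\{L:[L]\in W\}/\Lambda$. Let $N$ be given by Lemma 5.1.

Write $L=L'\otimes L_0$, with $L'\in\Lambda$ and $L_0$ one of these representatives. Put $E=L_0\otimes V_\mu^*$, so that $r=r(E)$. Both $E$ and $E^\vee$ are summands of tensor products of $t$ members of $\mathcal S$, where $1\le t\le C(1+|\mu|)$.

For very general $x$, the group $G_x$ is reductive, so the pairing between $E_x^{G_x}$ and $(E_x^\vee)^{G_x}$ is perfect. By Lemma 3.1, the pairing $M(E)\times M(E^\vee)\to K$ is perfect too. Choose bases $u_1,\dots,u_r$ of $M(E)$ and $w_1,\dots,w_r$ of $M(E^\vee)$ with poles bounded by $tN$. Multiplication by the $u_j$ and pairing with the $w_j$ give injections
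$$\big(H^0(L'(-tN))^G\big)^{\oplus r}\hookrightarrow H^0(L'\otimes E)^G\hookrightarrow\big(H^0(L'(tN))^G\big)^{\oplus r}.$$
Thus
$$r\,h(L'(-tN))\le m_\mu(L)\le r\,h(L'(tN)).\tag{5.1}$$

The bundles $L'(\pm tN)$ lie in $\Lambda$, and their classes are at distance $O(t)$ from $[L]$. The unit sphere of $\mathcal C$ is a compact subset of $\Sigma^\circ$. So there is $c_0>0$ such that both classes lie in $\Sigma$ whenever $t\le c_0\|L\|$. In that case Theorem A(1), (3.3) and the Lipschitz estimate for $v$ give
$$h(L'(\pm tN))=\frac{\operatorname{vol}_0(L)}{d!}+O\big(t(1+\|L\|)^{d-1}\big),$$
and (5.1) proves the theorem.

Suppose instead that $t>c_0\|L\|$. If $m_\mu(L)\ne0$, Lemma 4.1 gives $t=O(1+\|L\|)$. So (5.1) and Theorem A(1) give $m_\mu(L)=O(r(1+\|L\|)^d)$. The main term satisfies the same bound. Since $1+\|L\|=O(t)$, the required estimate follows. ∎

## 6. Proof of Theorem D

We use additive notation in $\operatorname{Pic}^G\otimes\mathbb Q$. By Corollary B(2), it suffices to approximate $\operatorname{vol}$ and $\operatorname{vol}_0$ while preserving all the integers $\rho_\mu$. For this, the approximating class must stay in the interior of the cone $\Sigma$ of the new model.

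**Step 1: an affine open set.** By (R), general orbits are affine. The geometric generic fibre of $U\to Y_U$ is isomorphic, as a scheme, to a very general fibre, so it is affine. By descent and spreading out, we may shrink $Y_U$ so that $U$ is affine.

Then $X\setminus U$ is the support of an effective invariant divisor $N_0$. Replace $N_0$ by a multiple, so that $H^0(X,N_0)$ generates $\mathbb C[U]$. In particular, $N_0$ is big. Let $\overline U$ be the closure of $U$ under the map given by $|N_0|$. The section $1$ defines an ample invariant Cartier divisor $D_\infty$ on $\overline U$, with support $\overline U\setminus U$.

**Step 2: approximating two volumes.** Put $L_\eta=L-\eta N_0$ for a small rational $\eta>0$. Then $[L_\eta]\in\Sigma^\circ$, and $\operatorname{vol}(L_\eta)$ and $\operatorname{vol}_0(L_\eta)$ tend to the volumes of $L$ as $\eta\to0$. In particular, a multiple of $L_\eta$ is effective, so $L$ is big. Hence $L_\eta$ is big for small $\eta$.

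By (3.1), there is a big $\mathbb Q$-divisor $D$ on $Y$ with
$$H^0(X,qL_\eta)^G=H^0(Y,qD)$$
for all sufficiently divisible $q$, compatibly with products.

We use [LM, Theorem D]: for a big divisor $D$ on a projective variety of dimension $m$, the volume of the graded algebra generated by $H^0(qD)$, divided by $q^m$, tends to $\operatorname{vol}(D)$. Apply this on both $X$ and $Y$. We can fix $\eta$, and then $q$, such that the algebras generated by $H^0(X,qL_\eta)$ and by $H^0(X,qL_\eta)^G$ have volumes at least
$$(1-\varepsilon/2)\,q^n\operatorname{vol}(L)\qquad\text{and}\qquad(1-\varepsilon/2)\,q^d\operatorname{vol}_0(L),$$
respectively.

**Step 3: a nef class in the interior.** By equivariant resolution and elimination of indeterminacy [RY], there is a sequence of blow-ups with invariant centres $\gamma:\widetilde X\to\overline U$ such that $\widetilde X$ is smooth, the birational map $\beta:\widetilde X\to X$ is a morphism, and the base ideal of $|qL_\eta|$ becomes invertible. Separating fixed parts gives
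$$q\beta^*L_\eta=L_1+N_1,\qquad\beta^*N_0=\gamma^*D_\infty+N_2.$$
Here $N_1$ and $N_2$ are effective and invariant, $L_1$ is globally generated, and $H^0(\widetilde X,L_1)=H^0(X,qL_\eta)$ as $G$-modules. Put
$$P=\tfrac1qL_1+\eta\,\gamma^*D_\infty.$$
This class is nef, and $\beta^*L=P+N_1/q+\eta N_2$. By Step 2, $\operatorname{vol}(P)$ and $\operatorname{vol}_0(P)$ are at least $1-\varepsilon/2$ times the corresponding volumes of $L$.

Let $\widetilde\Sigma\subset\widetilde W$ and $\widetilde\ell_i$ be the objects of §3 for $\widetilde X$. Since $L_1$ has a nonzero invariant section, $[L_1]\in\widetilde\Sigma$. Every invariant horizontal prime divisor on the model of $\widetilde X$ maps into $\overline U\setminus U$. Otherwise its image would meet $U$ in a proper closed invariant subset dominating $Y_U$. Hence $\widetilde\ell_i(\gamma^*D_\infty)>0$ for every $i$, and so $[P]\in\widetilde\Sigma^\circ$.

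**Step 4: an ample class.** A suitable combination $A_0$ of $\gamma^*D_\infty$ and the exceptional divisors of the blow-ups is ample. It is an invariant divisor, so $[A_0]\in\widetilde W$.

By continuity on $\widetilde\Sigma$, we have $\operatorname{vol}_0(P-\theta A_0)>0$ for some rational $\theta>0$. Thus $P=\theta A_0+N_3$, with $N_3$ an effective invariant $\mathbb Q$-divisor. For small rational $\tau>0$, the class
$$P'=P-\tau N_3=(1-\tau)P+\tau\theta A_0$$
is ample and lies in $\widetilde\Sigma^\circ$, and both of its volumes exceed $1-\varepsilon$ times those of $L$. Moreover, $\beta^*L=P'+N'$ for an effective invariant $\mathbb Q$-divisor $N'$.

**Step 5: all weights.** Put $N=\lceil pN'\rceil$ and $A=\beta^*L^p(-N)$. The classes $[A]/p$ lie in $\widetilde W$ and tend to $[P']$. So for all large $p$, the bundle $A$ is ample, its class lies in $\widetilde\Sigma^\circ$, and the required inequalities hold for $\operatorname{vol}$ and $\operatorname{vol}_0$.

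Choose $e>0$ with $L^e\in\Lambda$. Take $p\equiv1$ modulo both $e$ and the prescribed integer. Then $A\otimes\beta^*L^{-1}$ has a nonzero invariant rational section, so
$$r(A^k\otimes V_\mu^*)=r(L^k\otimes V_\mu^*)\quad\text{for all }k\text{ and }\mu.$$
Theorem A(2), applied on $X$ and on $\widetilde X$, gives $\rho_\mu(A)=\rho_\mu(L)$ for every $\mu$. By Corollary B(2),
$$\operatorname{vol}_\mu(A)=\frac{\operatorname{vol}_0(A)}{\operatorname{vol}_0(L)}\operatorname{vol}_\mu(L)\ge(1-\varepsilon)p^d\operatorname{vol}_\mu(L).\qquad∎$$
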